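# A short proof of homogeneous completeness for algebraic formulas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dutta, Gesmundo, Ikenmeyer, Jindal and Lysikov expressed several of Valiant's conjectures through homogeneous linear projections of two families: the elementary symmetric polynomial in 3×3 matrices, and the parity-alternating elementary symmetric polynomial. We prove both of their main theorems from two matrix identities and one induction. The proof needs no input-homogenization, no circuit depth reduction and no tracking of approximation orders. It also shows that 2×2 matrices are complete for all border formulas. Two short complements remove the approximation from the quasipolynomial result and separate the class V3F from VF.

## 1. The theorem and what is new

### Definitions

We work over ℂ. A *form* is a homogeneous polynomial, and $f_d$ is the degree-$d$ part of $f$. Limits are coefficientwise, in a fixed finite set of variables. For forms of the same positive degree, write $f\le g$ if $f$ arises from $g$ by substituting linear forms for the variables. Write $f\trianglelefteq g$ if $f$ is a limit of such substitutions. Put

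$$
\mathrm{nce}_d(X_1,\dots,X_r)=\sum_{i_1<\dots<i_d}X_{i_1}\cdots X_{i_d},
\qquad
C_{r,d}=\sum_{\substack{1\le i_1<\dots<i_d\le r\\ i_j\equiv j\ (\mathrm{mod}\ 2)}}x_{i_1}\cdots x_{i_d}.
$$

Let $\mathrm{nce}_{k,r,d}$ be the sum of the entries of $\mathrm{nce}_d(X_1,\dots,X_r)$, where the $X_i$ are $k\times k$ matrices of distinct variables. Call these families $\mathsf{nce}_k$ and $C$. A projection from one of them remains valid when $r$ increases, since extra variables can be set to zero.

For such a family $H$, write $\mathrm{per}\le_p H$ if $\mathrm{per}_n\le H_{r(n),n}$ for a polynomially bounded $r(n)$. The relation $\trianglelefteq_p$ and the quasipolynomial versions $\le_{qp}$ and $\trianglelefteq_{qp}$ are defined likewise.

A *formula* has binary sums, binary products and affine polynomials at its leaves. Its size is its number of vertices. Among families with polynomially bounded degree and number of variables, VF and VQP consist of those with polynomial and quasipolynomial formula size, respectively. (Circuits and branching programs define the same class VQP [6].) An overline denotes the border class, in which limits of polynomials of the given size are allowed.

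A *ternary formula* has binary sums and products of exactly three factors. The *graded ternary size* of $f$ is the least total size of ternary formulas, with linear forms at the leaves, that compute all nonzero polynomials among

$$
f_d\quad(d\text{ odd}),\qquad \partial f_d/\partial x_i\quad(d\ge2\text{ even}).
$$

Polynomial graded ternary size defines the class V3F ⊆ VF of [1].

### The known result

The following are the two main theorems of [1, §3.1].

**Theorem 1** (Dutta–Gesmundo–Ikenmeyer–Jindal–Lysikov).

(A) For 3×3 matrices,

$$
\begin{aligned}
\mathrm{VNP}=\mathrm{VF}&\iff \mathrm{per}\le_p\mathsf{nce}_3, &
\mathrm{VNP}\subseteq\overline{\mathrm{VF}}&\iff \mathrm{per}\trianglelefteq_p\mathsf{nce}_3,\\
\mathrm{VNP}\subseteq\mathrm{VQP}&\iff \mathrm{per}\le_{qp}\mathsf{nce}_3, &
\mathrm{VNP}\subseteq\overline{\mathrm{VQP}}&\iff \mathrm{per}\trianglelefteq_{qp}\mathsf{nce}_3.
\end{aligned}
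$$

(B) For the parity-alternating polynomial,

$$
\mathrm{VNP}\subseteq\overline{\mathrm{V3F}}\ \Longrightarrow\ \mathrm{per}\trianglelefteq_p C\ \Longrightarrow\ \mathrm{VNP}\subseteq\overline{\mathrm{VF}},
$$

$$
\mathrm{VNP}\subseteq\overline{\mathrm{VQP}}\iff\mathrm{per}\trianglelefteq_{qp}C.
$$

We deduce this from a statement about arbitrary polynomials. It also contains the VF-completeness of $\mathsf{nce}_3$ and the V3F-hardness of $C$ proved in [1].

**Theorem 2.** Let $f$ be a polynomial and $d\ge1$.

- **(a)** If $f$ has a formula of size $s$, then $f_d\le\mathrm{nce}_{3,r,d}$ and $f_d\trianglelefteq\mathrm{nce}_{2,r,d}$ for $r=s^7$.
- **(b)** If $f$ has graded ternary size $s$, then $f_d\trianglelefteq C_{r,d}$ for $r=6s^7$.
- **(c)** If $f$ has a formula of size $s$, then $f_d\trianglelefteq C_{r,d}$ for $r=(2s)^{O(\log 2d)}$.
- **(d)** The forms $\mathrm{nce}_{2,r,d}$, $\mathrm{nce}_{3,r,d}$ and $C_{r,d}$ have formulas of size $O(r^4)$.

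### Comparison and credit

The only previous proof of Theorem 1 that I know is that of [1]. It builds on Brent [4], Ben-Or and Cleve [2], and Bringmann, Ikenmeyer and Zuiddam [5]. Sections 2–5 replace its steps as follows.

| Step in [1] | Replacement |
|---|---|
| Rewrite formulas to remove constant inputs (§6.1) | One telescoping product |
| Use Brent's theorem, and prove a three-case ternary version (§6.3) | One induction, used for both matrix sizes |
| Simulate by 2×2 matrices while tracking an auxiliary parameter and error orders (§6.4) | One identity and the fact that a closure is closed |
| Build a second approximation for even degree (§6.4) | The same identity, used exactly |
| Separate parities, convert formulas to ternary circuits, and prove a ternary Valiant–Skyum–Berkowitz–Rackoff theorem (§§6.5–6.8) | Cut a matrix product into three pieces of odd length |

The last replacement is the largest saving.

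Several ingredients are borrowed, and all are proved below. The choice of gate in Lemma 4 is Brent's. Identity (1) is that of Ben-Or and Cleve. Identity (2) underlies the cubing gadget of [1], which descends from the squaring gadget of [5]. Euler's formula is used for even degrees as in [1]. Changing bases between layers and splitting matrix products are standard techniques for branching programs.

Theorem 2 uses no outside result. To pass to Theorem 1 we use only Valiant's theorem that VF ⊆ VNP and that the permanent is VNP-complete under projections [9].

Three statements go beyond what is proved in [1].

- Theorem 2(a) gives polynomial border hardness of $\mathsf{nce}_2$ for all of VF. The border statements for $\mathsf{nce}_2$ are announced in [1], but the polynomial hardness proved there is for V3F.
- Theorem 2(c) holds without limits (Proposition 6).
- VF is not contained in $\overline{\mathrm{V3F}}$ (Proposition 7). Whether V3F = VF was left undecided in [1].

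The last two are not used in the proofs of Theorems 1 and 2.

## 2. Two identities and one induction

Let $e_{ij}$ be a matrix unit, and put $E_{ij}(f)=I+fe_{ij}$ for $i\ne j$. Direct multiplication gives $E_{ij}(f)E_{ij}(g)=E_{ij}(f+g)$ and, in sizes 3 and 2 respectively,

$$
E_{13}(f)\,E_{32}(g)\,E_{13}(-f)\,E_{32}(-g)=E_{12}(fg), \tag{1}
$$

$$
E_{12}(f)\,E_{21}(g)\,E_{12}(-f)=I+\begin{pmatrix}fg&-f^2g\\ g&-fg\end{pmatrix}. \tag{2}
$$

Let $V$ be either the space of affine polynomials or the space of linear forms. A *word of length $r$* is a product of $r$ matrices $E_{ij}(\ell)$ with $\ell\in V$. Taking $\ell=0$ lets us lengthen a word without changing its value. Define two costs, possibly infinite:

- $\kappa_3(f)$ is the least $r$ such that $E_{12}(f)$ is a 3×3 word of length $r$.
- $\kappa_2(f)$ is the least $r$ such that $E_{12}(f)$ is a limit of 2×2 words of length $r$.

Zero has cost $0$, and elements of $V$ have cost at most $1$.

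**Lemma 3.** For either choice of $V$ and for $\kappa\in\{\kappa_2,\kappa_3\}$,

$$
\kappa(f+g)\le\kappa(f)+\kappa(g),\qquad
\kappa(fgh)\le10\max\{\kappa(f),\kappa(g),\kappa(h)\}.
$$

*Proof.* Lengths add when we multiply words or limits of words. This gives the first inequality.

Conjugation by a permutation matrix or an invertible constant diagonal matrix preserves words and their lengths. So the cost is unchanged if we replace position $(1,2)$ by another off-diagonal position, or multiply $f$ by a nonzero scalar.

Let $M$ be the maximum in the statement. By (1), $\kappa_3(fg)\le2\kappa_3(f)+2\kappa_3(g)$. Applying this twice gives $\kappa_3(fgh)\le10M$.

By (2),

$$
E_{12}(f/\varepsilon)\,E_{21}(-\varepsilon^2g)\,E_{12}(-f/\varepsilon)\longrightarrow E_{12}(f^2g)\qquad(\varepsilon\to0). \tag{3}
$$

The limits of words of a given length form a closed set, so $\kappa_2(f^2g)\le2\kappa_2(f)+\kappa_2(g)$. Now $4fgh=(f+g)^2h-(f-g)^2h$ gives $\kappa_2(fgh)\le5M+5M$. ∎

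**Lemma 4.** If $f$ has a ternary formula with $s$ leaves, all in $V$, then $\kappa(f)\le s^7$ for both costs.

*Proof.* Induct on $s$. The case $s=1$ is clear. For $s\ge2$, choose a lowest gate with more than $s/2$ leaves below it, and let $v$ be its value. Each child has at most $s/2$ leaves, and fewer than $s/2$ leaves lie outside this gate's subformula.

Following the path from the gate to the root gives

$$
f=pv+b.
$$

Here $p$ is the product of the side inputs of the product gates above $v$, and $b$ is the output when $v$ is replaced by zero.

Each product gate has two side inputs. So either $p=1$, or $p=gh$, where $g$ is one side input and $h$ is the product of the remaining ones. These are odd in number, so they can be multiplied with ternary gates. Thus $g$ and $h$ have ternary formulas with fewer than $s/2$ leaves. The same holds for $b$ unless it is zero, by the simplifications $0+u=u$ and $0\cdot u\cdot u'=0$.

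By induction, $g$, $h$, $b$ and the children of $v$ each cost at most $T=(s/2)^7$. Lemma 3 gives $\kappa(v)\le10T$, then $\kappa(pv)\le100T$, and finally $\kappa(f)\le101T<s^7$. ∎

## 3. Matrix elementary symmetric polynomials

*Proof of Theorem 2(a).* Take $V$ to be the affine polynomials. Replacing each product $gh$ by $g\cdot h\cdot1$ gives a ternary formula for $f$ with at most $s$ leaves. By Lemma 4, $E_{12}(f)$ is a word of length $r=s^7$ in size 3, and a limit of such words in size 2.

For any word $W=M_1\cdots M_r$, put $P_i=M_1(0)\cdots M_i(0)$ and $P_0=I$. The matrix $P_{i-1}M_iP_i^{-1}$ has affine entries and equals $I$ at the origin. It is therefore $I+A_i$, where $A_i$ is a matrix of linear forms. The product telescopes:

$$
W\,W(0)^{-1}=(I+A_1)\cdots(I+A_r).
$$

The degree-$d$ part of the right side is $\mathrm{nce}_d(A_1,\dots,A_r)$.

If $W$ equals, or tends to, $E_{12}(f)$, then the left side equals, or tends to, $E_{12}(f-f(0))$. The degree-$d$ part of this matrix is $f_de_{12}$. Summing the entries proves both claims. ∎

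## 4. The parity-alternating polynomial

In this section $V$ is the space of linear forms and $\kappa=\kappa_2$.

**Lemma 5.** Let $f$ be a form of degree $d\ge1$. Then $f\trianglelefteq C_{2r,d}$ in each of the following cases.

1. $\kappa(f)\le r$.
2. $d\ge2$ and $f=\sum_i\ell_ig_i$, where the $\ell_i$ are linear forms, the $g_i$ are forms of degree $d-1$, and $\sum_i(\kappa(g_i)+2)\le r$.

*Proof.* By inserting identity factors, any word of length $r$ can be written as

$$
E_{12}(y_1)E_{21}(y_2)\cdots E_{12}(y_{2r-1})E_{21}(y_{2r})
$$

with linear forms $y_i$. A product of the units $e_{12}$ and $e_{21}$ has a nonzero first row exactly when it starts with $e_{12}$ and alternates. So the sum of the first row of this word has degree-$d$ part $C_{2r,d}(y)$. It therefore suffices to find a limit of words of length $r$ whose first-row sum has degree-$d$ part $f$.

In case 1, take $E_{12}(f)$. In case 2, use (2) and take

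$$
\prod_iE_{12}(\ell_i)E_{21}(g_i)E_{12}(-\ell_i)=\prod_i(I+N_i),
\qquad
N_i=\begin{pmatrix}\ell_ig_i&-\ell_i^2g_i\\ g_i&-\ell_ig_i\end{pmatrix}.
$$

The first row of $N_i$ has degrees $d$ and $d+1$, and no entry of any $N_j$ has a constant term. Hence the first row of a product of two or more of these matrices has only terms of degree greater than $d$. The first row of the whole product thus has degree-$d$ part $(\sum_i\ell_ig_i,\,0)=(f,0)$. ∎

*Proof of Theorem 2(b).* For odd $d$, Lemma 4 gives $\kappa(f_d)\le s^7$, and case 1 applies.

For even $d$, Euler's formula gives $f_d=\sum_i(x_i/d)\,\partial f_d/\partial x_i$. Omit the zero terms. The remaining derivatives have ternary formulas with $s_i\ge1$ leaves, where $\sum_i s_i\le s$. By Lemma 4, case 2 applies with the bound $\sum_i(s_i^7+2)\le3s^7$. ∎

*Proof of Theorem 2(c).* Put $w=s+1$. We first recall why $f_d$ is an entry of a product of $d$ matrices of linear forms, each of size $w\times w$.

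Turn the formula into an acyclic graph as in [9]: leaves become labelled edges, sums become parallel compositions, and products become series compositions. The graph has at most $w$ vertices. Write its weighted adjacency matrix as $K+L$, with $K$ constant and $L$ linear. Summing over paths shows that $f$ is an entry of $(I-K-L)^{-1}$. With $R=(I-K)^{-1}$, the degree-$d$ part of this matrix is $(RL)^{d-1}(RLR)$, as required.

**Claim.** If $e\le3^j$ is odd, every entry of a product of $e$ such matrices has cost at most $(10w^2)^j$.

This is clear for $e=1$. Otherwise $e$ is a sum of three positive odd numbers, each at most $3^{j-1}$: start from $1+1+1$ and increase the summands in steps of two. Cut the product into three pieces of these lengths. Each entry is then a sum of $w^2$ triple products of entries of the pieces. Lemma 3 and induction on $j$ prove the claim.

Take $j=\lceil\log_3d\rceil$. For odd $d$, use case 1 of Lemma 5. For even $d$, split off the first matrix to write $f_d=\sum_{i=1}^w\ell_ig_i$, apply the claim to the $g_i$, and use case 2. In both cases

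$$
f_d\trianglelefteq C_{r,d}\qquad\text{for}\qquad r=2w\bigl((10w^2)^j+2\bigr).\qquad ∎
$$

## 5. End of the proof

*Proof of Theorem 2(d).* Each of these forms is the degree-$d$ part of a polynomial $g$ that is a sum of at most nine entries of a product of $r$ affine matrices of size at most 3. Halving the product recursively gives a formula for $g$ of size $O(6^{\log_2r})=O(r^3)$. By interpolation, $g_d$ is a linear combination of the polynomials $g(tx)$ for $t=0,\dots,r$. ∎

*Proof of Theorem 1.* The classes VF, VQP and their border classes are closed under projections. By Valiant's theorem, each contains VNP exactly when it contains the permanent. Also, VNP ⊆ VF is equivalent to VNP = VF.

The map $f\mapsto f_d$ is continuous, and each set $\{g:g\trianglelefteq H_{r,d}\}$ is closed. Hence Theorem 2(a)–(c) also hold for limits of polynomials of size at most $s$, with $\trianglelefteq$ in the conclusions.

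Take $f=\mathrm{per}_n$ and $d=n$. Part (a) gives the four forward implications in (A). Part (b) gives the first implication in (B), and part (c) gives the forward direction of its equivalence.

Conversely, substituting linear forms into a formula does not increase its size. By (d), $\mathrm{per}_n\le H_{r,n}$ implies formula size $O(r^4)$, and $\mathrm{per}_n\trianglelefteq H_{r,n}$ implies border formula size $O(r^4)$. This gives all the remaining implications. ∎

The same argument proves the two border equivalences in (A) with $\mathsf{nce}_2$ in place of $\mathsf{nce}_3$.

## 6. Two complements

The proof of Theorem 1 is complete. This section proves two further results.

**Proposition 6.** Theorem 2(c) holds with $\le$ in place of $\trianglelefteq$. Consequently, VNP ⊆ VQP if and only if $\mathrm{per}\le_{qp}C$.

*Proof.* We may assume $d\le s$, since otherwise $f_d=0$. We apply a classical bounded generation argument [3, §2.2] in the algebraic group $\mathrm{SL}_2(\mathbb C[t]/(t^{d+1}))$, which has dimension $D=3(d+1)$.

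Let $Y_j$ be the set of products of $j$ matrices $E_{12}(at)E_{21}(bt)$ with $a,b\in\mathbb C$. The Zariski closures $\overline{Y_j}$ are irreducible and increasing. Once two consecutive closures agree, all later ones agree. So $G=\overline{Y_D}$ is the closure of the group $\bigcup_jY_j$, and is itself a group.

The set $Y_D$ is the image of a polynomial map, so it contains a dense open subset of $G$. For every $\gamma\in G$, the sets $\gamma Y_D^{-1}$ and $Y_D$ therefore meet. Hence $G=Y_{2D}$. Taking $f=g=t$ in (3) shows that $E_{12}(t^3)\in Y_{2D}$.

Let $\kappa'(f)$ be the least length of a 2×2 word in linear forms that equals $E_{12}(f)$ modulo terms of degree greater than $d$. As before, $\kappa'$ is subadditive and is unaffected by nonzero scalars or the choice of position. If $\kappa'(f)$ is finite, then $f(0)=0$, and substituting $f$ for $t$ gives $\kappa'(f^3)\le4D\,\kappa'(f)$. The identity

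$$
24fgh=\sum_{\sigma,\tau=\pm1}\sigma\tau\,(f+\sigma g+\tau h)^3
$$

then gives Lemma 3 for $\kappa'$, with $48D$ in place of $10$.

Lemma 5 reads only the degree-$d$ part of a word, so it holds for $\kappa'$ with $\le$ in place of $\trianglelefteq$. Repeating the proof of Theorem 2(c) gives

$$
r=2w\bigl((48Dw^2)^{\lceil\log_3d\rceil}+2\bigr)=(2s)^{O(\log2d)}.
$$

The equivalence follows as in Section 5. ∎

**Proposition 7.** $\mathrm{VF}\not\subseteq\overline{\mathrm{V3F}}$. In particular, V3F ≠ VF and $\mathrm{VNP}\not\subseteq\overline{\mathrm{V3F}}$.

Thus the hypothesis of the first implication in Theorem 1(B) is false. The substance of that implication is the hardness statement of Theorem 2(b), which we proved directly.

*Proof.* We use the partial derivative method of Nisan and Wigderson [8]. As there and in [7], the saving comes from factors that cannot be split evenly.

Let $\mu(f)$ be the dimension of the span of the partial derivatives of $f$ of all orders, including $f$ itself. This measure is subadditive and submultiplicative. On forms of a fixed degree, an upper bound on $\mu$ is a matrix rank condition, so it is preserved under limits.

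For a form $g$ of degree $e$ in $n$ variables, the derivatives of order $j$ span a space of dimension at most $\min(n^j,n^{e-j})$. For odd $e$ this gives

$$
\mu(g)\le(e+1)\,n^{(e-1)/2}. \tag{4}
$$

Fix an odd $d\ge3$, let $n\ge d^8$, and put $B_e=n^{(e-\log_3e)/2}$. We claim that if $f$ has a ternary formula whose $s$ leaves are linear forms in $n$ variables, then

$$
\mu(f_e)\le sB_e\qquad\text{for all odd }e\le d. \tag{5}
$$

Induct on the formula. A leaf has $\mu\le2\le B_1$, and sums follow from subadditivity. Every gate has only parts of odd degree. So at a product gate, $f_e$ is a sum of at most $d^2$ products of three forms of odd degrees $a+b+c=e$. In each product, apply induction to a factor of largest degree, say $a\ge e/3$, and apply (4) to the other two. The product has measure at most

$$
sB_a\cdot d^2n^{(b+c-2)/2}\le s\,d^2n^{-1/2}B_e.
$$

Since $d^4n^{-1/2}\le1$, summing proves (5).

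Now consider the family

$$
F_m=x_0\prod_{j=1}^m(1+q_j),\qquad q_j=\sum_{i=1}^mx_{ji}^2,
$$

which lies in VF. Suppose $F_m$ is a limit of polynomials of graded ternary size at most $s(m)$. Fix $k\ge1$ and put $d=2k+1$. Setting $x_{ji}=0$ for $j>k$ turns the degree-$d$ part of $F_m$ into $x_0q_1\cdots q_k$, a form in $km+1$ variables. Up to scalars, its derivatives include all $m^k$ monomials $x_{1i_1}\cdots x_{ki_k}$. For large $m$, (5) therefore gives

$$
m^k\le s(m)\,(km+1)^{k+(1-\log_3d)/2}.
$$

So $s(m)=\Omega_k\bigl(m^{(\log_3(2k+1)-1)/2}\bigr)$ for every $k$, and $s(m)$ is not polynomially bounded. ∎
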